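\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NS}{\operatorname{NS}}\newcommand{\Km}{\mathrm{Km}}
\newcommand{\Kum}{\mathrm{Kum}^3}\newcommand{\OG}{\mathrm{OG}6}
\newcommand{\Kn}[1]{\mathrm{K}3^{[#1]}}

\begin{document}
\title{\textbf{The hyper-Kummer construction for O'Grady's sixfolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kummer lattice has two primitive embeddings into the $\Kn3$-lattice. Floccari and Fu proved that one of them characterizes the hyper-Kummer quotients of sixfolds of generalized Kummer type. We show that the other one comes from O'Grady's sixfolds. Every manifold of $\OG$-type with a divisor class of square $-2$ and divisibility $1$ has a bimeromorphic action of $(\ZZ/2\ZZ)^5$ whose quotient is bimeromorphic to a manifold of $\Kn3$-type. This removes the hypothesis on the embedding from the characterization and reconstruction theorems of Floccari and Fu. The resulting statement is sharp: a projective manifold of $\Kn n$-type, $n\geq3$, is birational to the quotient of a hyper-K\"ahler manifold by a non-trivial finite abelian group if and only if $n=3$ and its N\'eron--Severi lattice contains the Kummer lattice primitively.
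\end{abstract}

\section{Introduction}

By a theorem of Nikulin \cite{Ni}, a K3 surface is the resolved quotient of a complex torus by $-1$ exactly when its N\'eron--Severi lattice contains a primitive copy of the \emph{Kummer lattice} $L_{\Km}$. This is the overlattice of index $2^5$ of $\langle-2\rangle^{\oplus16}$ defined by the first-order Reed--Muller code, the unique binary linear code of length $16$, dimension $5$ and minimal weight at least $8$.

Floccari \cite{Fl} found a counterpart in dimension six, now called the \emph{hyper-Kummer construction}. A manifold $K$ of $\Kum$-type has a canonical action of $(\ZZ/2\ZZ)^5$, and the quotient has a crepant resolution $Y_K$ of $\Kn3$-type. In this paper we give a second such construction, and we prove that the two together account for all varieties of $\Kn n$-type, $n\geq3$, which are abelian quotients of hyper-K\"ahler manifolds.

A \emph{Galois cover} $X\dashrightarrow Y$ with group $G$ will mean a dominant meromorphic map of degree $|G|$ between compact hyper-K\"ahler manifolds, invariant under a finite group $G$ of bimeromorphic transformations of $X$.

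\subsection{Facts on the hyper-Kummer construction}

Up to isometry there are exactly two primitive embeddings of $L_{\Km}$ in the $\Kn3$-lattice \cite[Lemma A.11]{FF}. We name them according to their orthogonal complement:
\[
\text{type I: }\ \mathrm U(2)^{\oplus3}\oplus\langle-4\rangle,
\qquad
\text{type II: }\ \mathrm U(2)^{\oplus2}\oplus\mathrm U\oplus\langle-4\rangle .
\]
Floccari and Fu prove that a manifold $Y$ of $\Kn3$-type is bimeromorphic to some $Y_K$ if and only if $\NS(Y)$ contains a Kummer lattice of type I \cite[Theorem 2]{FF}. They recover $K$ from $16$ prime divisors spanning such a lattice, provided that these can be contracted \cite[Theorem 7]{FF}. Neither theorem applies to type II.

The known relation with O'Grady's sixfolds goes in the other direction. Mongardi, Rapagnetta and Sacc\`a \cite{MRS} construct double covers of $\Kn3$-type of certain $\OG$-type manifolds, which carry a $(-2)$-class of divisibility $2$. These covers are governed by the Barnes--Wall lattice \cite{FF,vGR}. The cohomological actions of symplectic birational maps of finite order in $\OG$-type are classified in \cite{GOV}. Quotients of Hilbert schemes and generalized Kummer varieties by induced automorphisms are studied in \cite{BGMM}, which also discusses the four-dimensional examples of Fujiki and Kawatani.

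\subsection{Results}

Our main result is a characterization with no condition on the embedding.

\begin{maintheorem}[Birational characterization]\label{thm:characterization}
Let $Y$ be a manifold of $\Kn3$-type, and consider the conditions:
\begin{enumerate}
\item[(i)] there is a primitive embedding $L_{\Km}\hookrightarrow\NS(Y)$;
\item[(ii)] there is a Galois cover $X\dashrightarrow Y$ with group $(\ZZ/2\ZZ)^5$, where $X$ is of $\Kum$-type or of $\OG$-type;
\item[(iii)] there is a Galois cover $X\dashrightarrow Y$ with non-trivial abelian group, where $X$ is of any deformation type.
\end{enumerate}
Then (i) implies (ii), with $X$ of $\Kum$-type for an embedding of type I and of $\OG$-type for an embedding of type II. If $Y$ is projective, the three conditions are equivalent.
\end{maintheorem}

The manifolds of $\OG$-type which occur form a family of dimension $5$.

\begin{maintheorem}[The construction in $\OG$-type]\label{thm:OG6}
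Let $X$ be a manifold of $\OG$-type and let $G=(\ZZ/2\ZZ)^5$.
\begin{enumerate}
\item[(i)] If $\NS(X)$ contains a class of square $-2$ and of divisibility $1$ in $H^2(X,\ZZ)$, there is a Galois cover $X\dashrightarrow Y$ with group $G$ and with $Y$ of $\Kn3$-type. The converse holds if $X$ is projective.
\item[(ii)] Given such a cover with $X$ projective, we can replace $X$ and $Y$ by birational hyper-K\"ahler models so that the following holds. There is a contraction $X\to\bar X$ of $16$ disjoint copies of $\PP^3$, the group $G$ acts regularly on $\bar X$, and $Y$ is a crepant resolution of $\bar X/G$. This resolution has $16$ exceptional divisors, and the saturation of their span is a Kummer lattice of type II.
\end{enumerate}
\end{maintheorem}

Both constructions can be reversed, without assuming projectivity or the existence of a contraction.

\begin{maintheorem}[Reconstruction]\label{thm:reconstruction}
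Let $E_1,\dots,E_{16}$ be prime divisors on a manifold $Y$ of $\Kn3$-type. Assume that their classes are pairwise orthogonal of square $-2$, and that the saturation of their span is $L_{\Km}$. Then the $(\ZZ/2\ZZ)^5$-cover of $Y$ branched along the $E_i$ is bimeromorphic to a hyper-K\"ahler manifold. This manifold is of $\Kum$-type in type I and of $\OG$-type in type II.
\end{maintheorem}

Finally, nothing of this kind exists in higher dimension, even if unknown deformation types are allowed for the cover.

\begin{maintheorem}[Abelian covers]\label{thm:abelian}
Let $X\dashrightarrow Y$ be a Galois cover with abelian group $G\neq1$, where $Y$ is projective of $\Kn n$-type and $n\geq3$. Then $n=3$, the group $G$ is $(\ZZ/2\ZZ)^5$, $(\ZZ/2\ZZ)^6$ or $(\ZZ/2\ZZ)^8$, and $\NS(Y)$ contains $L_{\Km}$ primitively.
\end{maintheorem}

The first two groups occur. We do not decide whether the third does, and we do not treat non-abelian groups.

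In Section \ref{sec:covers} we show that a Galois cover deforms over a whole period domain. In Section \ref{sec:RR} we determine the branch divisors of abelian covers, using a symmetry of Riemann--Roch polynomials found by Debarre and Jiang \cite{DJ}. It then suffices to exhibit one cover of $\OG$-type. This is done in Section \ref{sec:OG6} with a norm map on Rapagnetta's Lagrangian fibration \cite{Ra}. Section \ref{sec:local} studies the singularities of the quotient by means of Ext-quivers, following Arbarello and Sacc\`a \cite{AS}.

\section{Galois covers of hyper-K\"ahler manifolds}\label{sec:covers}

We write $(a,b)$ for the Beauville--Bogomolov pairing and $q(a)=(a,a)$. A projective $\QQ$-factorial terminal variety with trivial canonical class which is birational to a hyper-K\"ahler manifold is itself a hyper-K\"ahler manifold; see \cite{Na2} and \cite[\S6]{GLR}. By \cite{BCHM}, it follows that a big line bundle without fixed divisor becomes nef on a birational hyper-K\"ahler model. Such a line bundle therefore satisfies $h^0=\chi$.

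\subsection{Birational models}

\begin{lemma}\label{lem:models}
Let $r\colon X\dashrightarrow Y$ be a Galois cover of projective manifolds of dimension $2n$, with group $G$. After replacing $X$ and $Y$ by birational hyper-K\"ahler models, $r$ is given by a diagram of normal projective varieties
\begin{equation}\label{eq:diagram}
X\xrightarrow{\ p'\ }\bar X\xrightarrow{\ f\ }\bar Y=\bar X/G\xleftarrow{\ p\ }Y,
\end{equation}
where $p'$ is a small resolution, $G$ acts regularly on $\bar X$, the variety $\bar Y$ is $\QQ$-factorial, and $p$ is a crepant resolution.
\end{lemma}

\begin{proof}
Let $A$ be a very ample divisor on $X$ and put $B=\sum_{g\in G}g^*A$. The section ring of $B$ is finitely generated \cite{BCHM}, and $G$ acts on its Proj, which we call $\bar X$. Each $g$ is an isomorphism in codimension $1$, so $|B|$ defines an embedding outside a subset of codimension $2$. Hence $X$ and $\bar X$ are isomorphic in codimension $1$.

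The symplectic form of $X$ is pulled back from $Y$, so it is $G$-invariant. Thus $f$ is \'etale in codimension $1$ and $\bar Y=\bar X/G$ is a symplectic variety \cite{Be}. Replace $\bar Y$ by a small $\QQ$-factorialization, and $\bar X$ by the normalization of the latter in $\CC(X)$. Now take $\QQ$-factorial terminalizations of $\bar X$ and $\bar Y$. Both are hyper-K\"ahler manifolds. The first is small, since birational hyper-K\"ahler manifolds are isomorphic in codimension $1$.
\end{proof}

We use the following notation throughout. Let $E_1,\dots,E_k$ be the exceptional divisors of $p$, and put $\Sigma_i=p(E_i)$. Let $N\subset H^2(Y,\ZZ)$ be the saturation of their span $\langle E_i\rangle$, let $T=N^\perp$, and let $h$ be the pull-back of an ample class on $\bar Y$.

By the Fujiki relation $h$ lies in $T$, so $N$ is negative definite of rank $k$. Then $\int E_i^2h^{2n-2}\neq0$, so each $\Sigma_i$ has codimension $2$. Since $\bar Y$ is $\QQ$-factorial, we have $p^*H^2(\bar Y,\QQ)=T_\QQ$ (see \cite[\S2]{BL}). Pull-back through \eqref{eq:diagram} thus gives an embedding of Hodge structures
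\[
\rho\colon T_\QQ\hookrightarrow H^2(X,\QQ),
\]
which multiplies the form by a positive constant, again by the Fujiki relation.

The morphism $p$ identifies $Y\setminus\bigcup E_i$ with the smooth locus of $\bar Y$, over which $f$ is \'etale by purity. The preimage of this locus in $X$ has complement of codimension at least $2$, so it is simply connected. Therefore
\begin{equation}\label{eq:pi1}
G=\pi_1\Bigl(Y\setminus\bigcup E_i\Bigr).
\end{equation}
Recall also that, for any prime divisors $E_i$ with independent classes, $H_1(Y\setminus\bigcup E_i,\ZZ)$ is the cokernel of the intersection map $H_2(Y,\ZZ)\to\ZZ^k$. It is generated by the meridians and is dual to $N/\langle E_i\rangle$.

\subsection{Deformation of a cover}

Let $\mathfrak M_X$ and $\mathfrak M_Y$ be the connected components of the marked moduli spaces which contain $X$ and $Y$, marked by the identity. Their period maps are surjective, and manifolds in the same fibre are bimeromorphic \cite{Hu1,Ma1}. Let $\Omega_T$ be the period domain of $T$. It is connected, since $T$ has three positive directions. A Galois cover is called \emph{unramified} over an open set if the associated finite normal cover is \'etale there.

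\begin{proposition}\label{prop:deformation}
Let $t\in\Omega_T$, and let $X'\in\mathfrak M_X$ and $Y'\in\mathfrak M_Y$ have periods $\rho(t)$ and $t$. Then there is a Galois cover $X'\dashrightarrow Y'$ with group $G$, unramified outside an effective divisor whose class lies in $N$.
\end{proposition}

\begin{proof}
Call $t$ \emph{good} if a Galois cover $X'\dashrightarrow Y'$ with group $G$ exists. This does not depend on the choice of $X'$ and $Y'$.

We first show that the good points contain an open set. By \cite[Theorem 1.1]{BL}, the locally trivial deformations of a symplectic variety with a hyper-K\"ahler resolution correspond to the deformations of the resolution along which the contracted curve classes stay Hodge, and the resolution morphism deforms with them. So $p$ deforms over a small ball in $\Omega_T$, with locally trivial target. A locally trivial family is topologically trivial, compatibly with the smooth loci. The cover $f$ therefore extends over the smooth loci of the fibres. Its normalization is a locally trivial deformation of $\bar X$, because over a product chart it is again a product. The same theorem, applied to $p'$, resolves this family by hyper-K\"ahler manifolds, whose periods are $\rho(t)$.

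Let $\Omega^\circ\neq\emptyset$ be the interior of the set of good points. Take $t_0$ in its closure and any $X',Y'$ with periods $\rho(t_0),t_0$. Let $\mathcal X,\mathcal Y\to B$ be their Kuranishi families, pulled back to a small ball $B\subset\Omega_T$ around $t_0$. We prove the assertion for $\mathcal X_t,\mathcal Y_t$, for every $t\in B$. This shows that $\Omega^\circ$ is closed, hence equal to $\Omega_T$, and finishes the proof. The argument adapts those of Matsusaka--Mumford and of Huybrechts \cite[Theorem 4.3]{Hu1}.

A cover $r\colon\mathcal X_t\dashrightarrow\mathcal Y_t$ defines a cycle in $\mathcal X_t^{|G|}\times\mathcal Y_t$, namely the closure of the set of points $((gx)_{g\in G},r(x))$. It is invariant under $G$, which permutes the factors. The invariant cycles form a closed analytic subset of the relative cycle space. This subset has countably many irreducible components. They are proper over $B$, because volumes are computed by a continuous family of K\"ahler classes \cite{Fu}. As $B$ meets $\Omega^\circ$, Baire's theorem gives a component $\mathcal C$ which surjects onto $B$ and contains the cycle of a cover. A very general member of $\mathcal C$ is then reduced and irreducible, has the same degrees over the factors, and carries a faithful action of $G$. So it is the cycle of a cover, and it lies over a point where $\NS(\mathcal Y_t)=N$.

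Choose a disc $\Delta\to\mathcal C$ which is centred above a given $t\in B$ and passes through a very general member. Normalize the total space of the cycles over $\Delta$ and take the Stein factorization of its map to $\mathcal Y_\Delta$. We obtain a finite normal $G$-cover $\widetilde{\mathcal Y}\to\mathcal Y_\Delta$, bimeromorphic over $\Delta$ to the manifold $\mathcal X_\Delta$.

A component of the central fibre of $\widetilde{\mathcal Y}$ is finite over $\mathcal Y_t$, so it is not uniruled. It is therefore not an exceptional divisor over $\mathcal X_\Delta$, and must be the strict transform of $\mathcal X_t$. Thus the central fibre is irreducible of multiplicity one, and it yields a Galois cover $\mathcal X_t\dashrightarrow\mathcal Y_t$ with group $G$. The branch divisor of $\widetilde{\mathcal Y}\to\mathcal Y_\Delta$ does not contain the central fibre. Its class lies in $N$ on a very general fibre, hence also on $\mathcal Y_t$.
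\end{proof}

\section{Abelian covers and Riemann--Roch polynomials}\label{sec:RR}

In this section we consider a diagram \eqref{eq:diagram} with $Y$ of $\Kn n$-type, $n\geq3$, and $G\neq1$ abelian.

\subsection{The inertia groups}

Call $g\neq1$ a \emph{reflection} if its fixed locus in $\bar X$ has a component of codimension $2$. The variety $\bar X$ is terminal, hence smooth in codimension $2$. The pointwise stabilizer of such a component, its inertia group, is an abelian subgroup of $\mathrm{SL}_2(\CC)$. So it is cyclic, say of order $m$, and $\bar Y$ has a transversal $A_{m-1}$-singularity along the image.

Write $f_*\mathcal O_{\bar X}=\bigoplus_\psi\mathcal F_\psi$, where $\psi$ runs over the characters of $G$. The sheaves $\mathcal F_\psi$ are reflexive of rank one, and they are torsion line bundles on the smooth locus. Hence the line bundle $(p^*\mathcal F_\psi)^{\vee\vee}$ has a class $D_\psi\in N$. Put $\xi(\psi)=-q(D_\psi)/2$.

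\begin{lemma}\label{lem:RR}
\begin{enumerate}
\item[(i)] For $a\in\ZZ$ and $x=a^2q(h)/2$, we have
\[
\chi(X,a\rho(h))=\sum_\psi\binom{x-\xi(\psi)+n+1}{n}.
\]
\item[(ii)] If $\psi\neq1$, then $\xi(\psi)\in\{2,3,\dots,n+1\}$.
\item[(iii)] There are real numbers $c_g>0$, indexed by the reflections, such that $\xi(\psi)=\sum_gc_g(1-\psi(g))$ for all $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflexivity, $p_*\mathcal O(D_\psi)=\mathcal F_\psi$. For $a\gg0$ the sheaf $\mathcal F_\psi(ah)$ is globally generated, so $D_\psi+ah$ is big and has no fixed divisor. The Riemann--Roch formula for $\Kn n$-type gives
\[
\chi(\bar Y,\mathcal F_\psi(ah))=h^0(Y,D_\psi+ah)=\binom{x-\xi(\psi)+n+1}{n}.
\]
The outer terms are polynomials in $a$, so they agree for all $a$. Summing over $\psi$ gives (i), as $\bar X$ has rational singularities. Since $h^i(\mathcal O_{\bar X})=h^i(\mathcal O_{\bar Y})$ for all $i$, the sheaves $\mathcal F_\psi$ with $\psi\neq1$ have no cohomology. Taking $a=0$ gives (ii).

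By the Fujiki relation, $q(D_\psi)$ is a fixed positive multiple of $\int D_\psi^2h^{2n-2}$. We compute this number on the preimage of a general complete intersection surface in $\bar Y$. Consider an $A_{m-1}$-point, and let $\psi$ take the value $e^{2\pi\sqrt{-1}j/m}$ on the standard generator $g$ of its inertia group, with $0\leq j<m$. By the McKay correspondence, $D_\psi$ has degree $1$ on the $j$-th exceptional curve and degree $0$ on the others; all degrees vanish if $j=0$. The contribution of the point to $-D_\psi^2$ is therefore
\[
\frac{j(m-j)}{m}=\sum_{l=1}^{m-1}\frac{1-\psi(g^l)}{2m\sin^2(\pi l/m)}.
\]
Summing over the singular points gives (iii).
\end{proof}

\begin{proposition}\label{prop:three}
No three reflections, distinct or not, have product $1$. In particular, all inertia groups have order $2$.
\end{proposition}

\begin{proof}
Put $\eta(\psi)=\sum_gc_g\psi(g)$ and $y=x+\frac{n+3}{2}-\sum_gc_g$. The polynomial of Lemma \ref{lem:RR}(i) is
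\begin{equation}\label{eq:P}
P(y)=\sum_\psi Q(y+\eta(\psi)),\qquad
Q(z)=\frac1{n!}\prod_{i=0}^{n-1}\Bigl(z+\frac{n-1}{2}-i\Bigr).
\end{equation}
We have $Q(-z)=(-1)^nQ(z)$ and $\sum_\psi\eta(\psi)=0$, so $P$ has no term in $y^{n-1}$.

The Riemann--Roch polynomial of any hyper-K\"ahler manifold becomes even or odd after a translation of the variable. This is \cite[Proposition 2.1]{DJ}, a consequence of a formula of Nieper-Wi\ss kirchen \cite{NW}. We apply it to $X$. As $P$ has no term in $y^{n-1}$, no further translation is needed, so $P$ has no term in $y^{n-3}$ either. Up to a non-zero factor, the coefficient of $y^{n-3}$ is
\[
\sum_\psi\eta(\psi)^3=|G|\sum_{gg'g''=1}c_gc_{g'}c_{g''}.
\]
All the $c_g$ are positive, so the last sum is empty. If $g$ generated an inertia group of order at least $3$, then $g,g,g^{-2}$ would be reflections with product $1$.
\end{proof}

\subsection{The branch divisors}

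We now know that $\bar Y$ has transversal $A_1$-singularities in codimension $2$. Hence the $\Sigma_i$ are distinct, and $f^{-1}(\Sigma_i)$ is fixed by an involution $g_i$, the meridian of $E_i$. The $g_i$ generate $G$, which is thus an elementary abelian $2$-group. For $i\neq j$ we have $\int E_iE_jh^{2n-2}=0$, so $(E_i,E_j)=0$. Moreover
\[
D_\psi=-\frac12\sum_{\psi(g_i)=-1}E_i,
\]
and these classes represent all of $N/\langle E_i\rangle$ by \eqref{eq:pi1}. Lemma \ref{lem:RR}(ii) therefore gives
\begin{equation}\label{eq:noroots}
q(a)\leq-4\quad\text{for all }a\in N\setminus\langle E_i\rangle .
\end{equation}

\begin{lemma}\label{lem:branches}
The points of $\bar X$ at which the fixed locus of a reflection $g$ has at least two analytic branches of codimension $2$ form a set of dimension less than $2n-4$. Consequently, the $g_i$ are pairwise distinct.
\end{lemma}

\begin{proof}
This set lies in the singular locus of $\bar X$, which has codimension at least $4$ \cite{Na1}. Suppose that it contains a general point $z$ of a component of codimension $4$. By Kaledin's product decomposition \cite{Ka} and the classification of small symplectic contractions in dimension four \cite[Theorem 1.1]{WW}, near $z$ the map $p'$ is the product of $\CC^{2n-4}$ with the contraction of the zero section of $T^*\PP^2$. The blow-up of the singular locus is smooth above $z$, with fibre the flag variety $F\subset\PP^2\times\PP^{2\vee}$. The manifold $X$ is obtained from it by contracting along one of the two projections of $F$.

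The involution $g$ lifts to the blow-up. Fixed loci on a manifold are smooth. So on any equivariant resolution, the strict transforms of distinct branches meet distinct connected components of the fixed locus of the fibre.

If $g$ exchanges the two projections of $F$, it acts as a polarity. Its fixed locus in $F$ is then a conic, which is connected. Otherwise $g$ acts on $X$ near the fibre $\PP^2$, and its fixed locus in $\PP^2$ is either everything or a line and a point. At the isolated point, the $(-1)$-eigenspace of $g$ is symplectic and contains the isotropic plane tangent to $\PP^2$. The fixed component through this point therefore has codimension at least $4$. In all cases there is at most one branch of codimension $2$, a contradiction.

For $i\neq j$, the Fujiki relation shows that $\int E_i^2E_j^2h^{2n-4}$ is a positive multiple of $q(E_i)q(E_j)$. So $\dim(\Sigma_i\cap\Sigma_j)\geq2n-4$, and the first assertion gives $g_i\neq g_j$.
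\end{proof}

Write $H^2(Y,\ZZ)=v^\perp$ inside Markman's extended lattice $\widetilde\Lambda$, where $v$ is primitive of square $2n-2$ \cite[\S9]{Ma1}. By \cite{Ma2} and \cite[Theorem 5.7, \S8]{BM2}, a prime divisor $E$ of negative square is of one of three kinds:
\begin{itemize}
\item \emph{Brill--Noether:} $q(E)=-2$;
\item \emph{Uhlenbeck:} $E$ has the primitive class $\pm(v-(n-1)w)$, where $w\in\widetilde\Lambda$ is primitive and isotropic, and $(v,w)=2$;
\item \emph{Hilbert--Chow:} $(Y,E)$ is birational to the Hilbert scheme of $n$ points on a K3 surface with its Hilbert--Chow divisor.
\end{itemize}

\begin{lemma}\label{lem:kinds}
No $E_i$ is a Hilbert--Chow divisor, and at most one is an Uhlenbeck divisor.
\end{lemma}

\begin{proof}
The complement of a Hilbert--Chow divisor has fundamental group $\mathfrak S_n$, which is not a quotient of the abelian group \eqref{eq:pi1}. If $v-(n-1)w$ and $v-(n-1)w'$ are orthogonal, then $(n-1)(w,w')=2$, so $n=3$. Two Uhlenbeck divisors would then give a class $w-w'\in N\setminus\langle E_i\rangle$ of square $-2$, against \eqref{eq:noroots}.
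\end{proof}

\subsection{The case of sixfolds}

\begin{proposition}\label{prop:sixfolds}
Let $n=3$, and let $e\in\{0,1\}$ be the number of Uhlenbeck divisors among the $E_i$. Then $(k,e,|G|)$ is $(16,0,2^5)$, $(17,1,2^6)$ or $(20,0,2^8)$. In each case there are $16$ divisors $E_i$ of square $-2$ whose span has saturation $L_{\Km}$.
\end{proposition}

\begin{proof}
Put $m_i=-q(E_i)/2\in\{1,2\}$. Then $\xi(\psi)=\frac18\sum_im_i(1-\psi(g_i))$. As the $g_i$ are distinct, $c_{g_i}=m_i/8$, and the mean of $\eta(\psi)^2$ is $(k+3e)/64$. Put $j=24-k-e$. At $x=0$ we have $y=j/8$ and $P=\chi(\mathcal O_X)=4$. Since $Q(z)=(z^3-z)/6$, equation \eqref{eq:P} becomes
\[
|G|\cdot j\,(j^2-3j+8+6e)=3\cdot2^{12}.
\]
We have $k\leq20$ because $N$ is negative definite, and $k+e\geq8$ by Lemma \ref{lem:RR}(ii). So $j\in\{3,4,6,8,12,16\}$, and $j=3$ requires $e=1$. The corresponding values of $j^2-3j+8$ are $8,12,26,48,116,216$. The only solutions are $(j,e)=(8,0),(6,1),(4,0)$, which give the three cases.

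It remains to find $16$ divisors of square $-2$ such that $2^5$ characters are trivial on all the other $g_i$. These characters form a code of length $16$ and dimension $5$, whose non-zero weights $4\xi(\psi)$ are at least $8$. This is the Reed--Muller code, so the saturation is $L_{\Km}$.

For $k=16$ and $k=17$, take all the divisors of square $-2$. For $k=20$, the weights lie in $\{0,8,12,16\}$, with mean $10$ and variance $5$. If the weight $16$ did not occur, the variance would be $(100+255\cdot4)/256\neq5$. So let $\psi$ have weight $16$. The pairings $(D_\psi,D_{\psi'})$ are integers for all $\psi'$, so the $16$ elements $g_i$ with $\psi(g_i)=-1$ have product $1$. All weights are even, so the product of all twenty $g_i$ is also $1$. The four remaining $g_i$ thus have product $1$. They generate a group of order $8$, on which $2^5$ characters are trivial.
\end{proof}

\section{The construction for O'Grady's sixfolds}\label{sec:OG6}

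\subsection{The case of a Jacobian}

Let $(A,\Theta)$ be a principally polarized abelian surface of Picard rank $1$, with $\Theta$ symmetric. Let $S$ be its Kummer K3 surface, and let $H$ be the pull-back to $S$ of the hyperplane class of the quartic $A/{\pm1}\subset\PP^3$. A general curve $C\in|2\Theta|$ has genus $5$, and it is an \'etale double cover of a curve $\bar C\in|H|$ of genus $3$.

Let $X$ be the symplectic resolution of the Albanese fibre of the moduli space of semistable sheaves on $A$ with Mukai vector $(0,2\Theta,2)$. It is of $\OG$-type and has a Lagrangian fibration over $|2\Theta|$ \cite{Ra,MRS}. The fibre $X_C$ over a general $C$ is a fibre of the summation map $\operatorname{Pic}^6(C)\to A$.

Let $Y$ be the moduli space of stable sheaves on $S$ with Mukai vector $(0,H,4)$, for a generic polarization. It is of $\Kn3$-type, and it is fibred over $|H|=|2\Theta|$ with general fibre $\operatorname{Pic}^6(\bar C)$. The norm maps of the covers $C\to\bar C$ define a rational map $\mathrm{Nm}\colon X\dashrightarrow Y$.

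\begin{proposition}\label{prop:example}
The map $\mathrm{Nm}$ is a Galois cover with group $(\ZZ/2\ZZ)^5$.
\end{proposition}

\begin{proof}
Put $\Pi=\pi_1\bigl((A\setminus A[2])/{\pm1}\bigr)=\ZZ^4\rtimes\{\pm1\}$. By the Lefschetz theorem, $\pi_1(C)\to\pi_1(A)$ is surjective; let $\Gamma$ be its kernel. Then $\pi_1(\bar C)\to\Pi$ is surjective with the same kernel $\Gamma$.

The fibre $X_C$ is a torsor under the abelian threefold $J_0=\ker(J(C)\to A)$, and $H_1(J_0,\ZZ)$ is the image of $\Gamma$ in $H_1(C,\ZZ)$. On first homology the norm is the push-forward. Hence
\[
H_1(\bar C,\ZZ)/\mathrm{Nm}_*H_1(J_0,\ZZ)=\Pi^{\mathrm{ab}}\cong(\ZZ/2\ZZ)^5 .
\]
So $\mathrm{Nm}\colon J_0\to J(\bar C)$ is an isogeny with kernel $\Pi^{\mathrm{ab}}$. This identification is induced by the inclusion of $\bar C$ in a fixed surface, so it has no monodromy as $C$ varies. The kernel therefore consists of $32$ rational sections over $|2\Theta|$. Translations by these sections give the required birational action on $X$.
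\end{proof}

\begin{remark}
The group $(\ZZ/2\ZZ)^6$ also occurs. The Kummer surface of a product of two elliptic curves resolves a double cover of $\PP^1\times\PP^1$ branched along eight lines. The preimages of the $(1,1)$-curves form a complete system of hyperelliptic curves of genus $3$, whose Weierstrass points are labelled by these lines. The $2$-torsion of their Jacobians has no monodromy. So multiplication by $2$ on the relative Jacobian is a Galois cover between manifolds of $\Kn3$-type.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:characterization}, \ref{thm:OG6}(i) and \ref{thm:reconstruction}}

\begin{proof}[Proof of Theorems \ref{thm:characterization} and \ref{thm:reconstruction}]
Suppose given a diagram \eqref{eq:diagram} with $Y$ of $\Kn3$-type and $G=(\ZZ/2\ZZ)^5$. By Proposition \ref{prop:sixfolds}, $N$ is a Kummer lattice. Let $Y'$ be of $\Kn3$-type, with a primitive Kummer lattice $N'\subset\NS(Y')$ of the same type as $N$. There is an isometry $H^2(Y',\ZZ)\to H^2(Y,\ZZ)$ taking $N'$ to $N$. The monodromy group of $\Kn3$-type is the full group $\mathrm O^+$ of orientation-preserving isometries \cite[\S9]{Ma1}. So, up to sign, this marking places $Y'$ in $\mathfrak M_Y$, with period in $\Omega_T$. Proposition \ref{prop:deformation} gives a Galois cover $X'\dashrightarrow Y'$ with group $G$, where $X'$ is a deformation of $X$. It is unramified outside an effective divisor $D$ with class in $N'$.

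Assume that $N'$ is the saturation of the span of $16$ orthogonal prime $(-2)$-divisors $E_i'$. Let $D'$ be obtained from $D$ by removing the components $E'_i$. Then $(D',E_i')\geq0$, so the class of $D'$ is a combination of the $E_i'$ with non-positive coefficients. Pairing with a K\"ahler class gives $D'=0$. As $H_1(Y'\setminus\bigcup E'_i,\ZZ)\cong(\ZZ/2\ZZ)^5$, the manifold $X'$ is bimeromorphic to the unique $(\ZZ/2\ZZ)^5$-cover branched along the $E'_i$.

Apply this first to $K\dashrightarrow Y_K$, with $K$ projective of $\Kum$-type. Here $N$ is of type I by \cite[Theorem 1]{FF}. We obtain Theorem \ref{thm:reconstruction} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:characterization} in type I.

Now take the cover of Proposition \ref{prop:example}. Its lattice $N$ cannot be of type I, since $X$ would then be birational to a manifold of $\Kum$-type, which has $b_2=7$ rather than $8$. So $N$ is of type II, and we obtain the same two statements in type II. Finally, (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) for projective $Y$ is Proposition \ref{prop:sixfolds}.
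\end{proof}

We recall the results of Mongardi and Rapagnetta \cite{MR} on $\OG$-type, whose lattice is $\mathrm U^{\oplus3}\oplus\langle-2\rangle^{\oplus2}$. The monodromy group is $\mathrm O^+$. Moreover, a class in $\NS(X)$ of divisibility $2$ and square $-2$ or $-4$ pairs with constant sign with the birational K\"ahler cone.

\begin{proof}[Proof of Theorem \ref{thm:OG6}(i)]
Consider a diagram \eqref{eq:diagram} with $X$ of $\OG$-type, $Y$ of $\Kn3$-type and $G=(\ZZ/2\ZZ)^5$. Then $T$ has rank $7$, so $\rho(T_\QQ)^\perp$ is spanned by a primitive class $\delta\in\NS(X)$ of negative square.

The group $G$ fixes $\rho(T_\QQ)$. It does not fix $\delta$: otherwise a multiple of $\delta$ would descend to the $\QQ$-factorial variety $\bar Y$, and would lie in $\rho(T_\QQ)$. So some $g\in G$ acts on $H^2(X,\ZZ)$ as the reflection in $\delta$, and $q(\delta)$ divides $2\operatorname{div}(\delta)$. The divisibility is $1$ or $2$. If it were $2$, then $(\delta,\kappa)$ and $(\delta,g^*\kappa)=-(\delta,\kappa)$ would have the same sign for a K\"ahler class $\kappa$. Hence $\operatorname{div}(\delta)=1$ and $q(\delta)=-2$. This proves the converse assertion.

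Such a diagram exists by Proposition \ref{prop:example}. Let $X'$ be any manifold of $\OG$-type with a class $\delta'\in\NS(X')$ of square $-2$ and divisibility $1$. By Eichler's criterion, some marking places $X'$ in $\mathfrak M_X$ and sends $\delta'$ to $\pm\delta$. Its period is then $\rho(t)$ for some $t\in\Omega_T$, and Proposition \ref{prop:deformation} applies.
\end{proof}

\begin{remark}
For both types of embedding, the polynomial of Lemma \ref{lem:RR}(i) is
\[
\binom{x+4}{3}+30\binom{x+2}{3}+\binom{x}{3}=4\binom{2x+3}{3}.
\]
This gives a geometric reason for the equality of the Riemann--Roch polynomials of $\Kum$-type and $\OG$-type, proved by R\'ios Ortiz \cite{RO}.
\end{remark}

\section{Singularities of the quotient}\label{sec:local}

We return to the setting of Section \ref{sec:RR}. We denote by $s_i$ the classes of those $E_i$ which have square $-2$. Let $\mathcal H\subset\widetilde\Lambda$ be the saturation of $\ZZ v+N$. For $b\in\mathcal H$, put
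\[
d(b)=1+\tfrac12b^2,\qquad I(b)=\{\,i\mid(b,E_i)\text{ is odd}\,\}.
\]
Since $(b,D_\psi)\in\ZZ$ for all $\psi$, we have $\prod_{i\in I(b)}g_i=1$. Proposition \ref{prop:three} and Lemma \ref{lem:branches} give
\begin{equation}\label{eq:parity}
I(b)=\emptyset\quad\text{or}\quad|I(b)|\geq4 .
\end{equation}
Call $b\in\mathcal H$ \emph{positive} if $d(b)\geq0$ and either $(b,v)>0$ or $b$ is one of the $s_i$. Call a positive class $a$ \emph{simple} if $d(a)>\sum d(b_l)$ whenever $a=\sum b_l$ is a sum of at least two positive classes. The $s_i$ are simple, as they have no such decomposition.

\subsection{The quotient as a moduli space}

The algebraic part of $\widetilde\Lambda$ contains a non-zero isotropic class. This is clear if there is an Uhlenbeck divisor; otherwise $k\geq8$ and Meyer's theorem applies. So $\widetilde\Lambda$ is the Mukai lattice of a twisted projective K3 surface \cite{Hu2}.

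Put $\zeta=v-\varepsilon\sum s_i$ and $Z=(\,\cdot\,,\pm h+\sqrt{-1}\,\zeta)$. Let $h$ vary slightly among pull-backs of rational ample classes, and let $\varepsilon$ vary near $0$. Only finitely many algebraic classes $b$ with $b^2\geq-2$ then satisfy $|Z(b)|\leq2n$. We choose $h$ not orthogonal to any of them outside $\mathcal H$, and we take $\varepsilon>0$ small and rational. By \eqref{eq:noroots}, the only $(-2)$-classes of $N$ are the $\pm s_i$. It follows that $Z$ vanishes on no $(-2)$-class, and that every $b$ with $b^2\geq-2$ and $Z(b)\in\sqrt{-1}\,(0,2n]$ is positive.

For one choice of the sign, $Z$ is thus the central charge of a Bridgeland stability condition $\sigma_0$ in the distinguished component; see \cite[\S2]{BM2}. For a positive class $a$ with $(a,v)\leq v^2$, let $M(a)$ be the good moduli space of $\sigma_0$-semistable objects of class $a$. It is proper \cite{AHLH} and non-empty \cite[Theorem 2.15]{BM2}, and its points are the polystable objects.

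Near a point $\bigoplus F_l^{\oplus n_l}$, the space $M(a)$ is isomorphic to the affine quiver variety of the Ext-quiver of the stable objects $F_l$, with dimension vector $(n_l)$; see \cite{AS}, and \cite{Da} for general $2$-Calabi--Yau categories. If $F_l$ has class $b_l$, this quiver has $d(b_l)$ loops at the vertex $l$ and $(b_l,b_{l'})\geq0$ edges between distinct vertices $l,l'$.

\begin{lemma}\label{lem:moduli}
If $a$ is simple, then $M(a)$ is normal of dimension $2d(a)$ and its stable locus is dense. It is irreducible if $a$ is also primitive. If $v$ is simple, then $\bar Y\cong M(v)$.
\end{lemma}

\begin{proof}
At any point of $M(a)$, a decomposition of the dimension vector into positive roots of the Ext-quiver gives a decomposition of $a$ into positive classes. Simplicity of $a$ thus implies Crawley-Boevey's inequality \cite[Theorem 1.2, \S5]{CB1}. So the quiver variety is reduced and irreducible of dimension $2d(a)$, and its general point is a simple representation. It is normal by \cite{CB2}. For primitive $a$, the stable locus is open in the connected manifold $M_\sigma(a)$, where $\sigma$ is generic and close to $\sigma_0$. This proves the first two assertions.

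If $v$ is simple, $M_\sigma(v)\to M(v)$ is therefore birational with normal target. By \cite{BM1}, it contracts exactly the curves orthogonal to a nef class $\ell$, which corresponds to $\pm h$ under the Mukai isometry $H^2(Y,\ZZ)=v^\perp\cong H^2(M_\sigma(v),\ZZ)$. So $M(v)$ is the Proj of the section ring of $\ell$.

Up to sign, the Mukai isometry is a parallel transport operator \cite[\S9]{Ma1}. It is then the composition of a birational map with an element of the group generated by reflections in prime exceptional divisors, and the closed movable cone is a fundamental domain for this group \cite[\S6]{Ma1}. Both $h$ and $\ell$ are nef, so the birational map sends $h$ to $\ell$. The two section rings agree, and $\bar Y\cong M(v)$.
\end{proof}

\begin{lemma}\label{lem:simple}
Assume that all the $E_i$ have square $-2$. Then $v$ is simple, and so is $v-2s_1$ if $n\geq4$.
\end{lemma}

\begin{proof}
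Write $b\in\mathcal H$ as $b=\tau v-\sum\beta_is_i$. Then $\beta_i=(b,s_i)/2$. As $v$ is primitive, $2\tau$ is an integer, and $I(b)\neq\emptyset$ if $\tau=\frac12$.

Let $a=v-\lambda s_1$ with $\lambda\in\{0,2\}$, so that $d(a)=n-\lambda^2\geq0$. A decomposition of $a$ consists of classes $s_i$, which have $d=0$, together with one class with $\tau=1$ or two classes with $\tau=\frac12$. In the first case the required inequality holds because $d(v-\sum\beta_is_i)=n-\sum\beta_i^2$.

In the second case, the two classes $b,b'$ have $I(b)=I(b')$ and $\beta_1+\beta'_1\geq\lambda$. Considering each coordinate separately and using \eqref{eq:parity}, we get
\[
\sum_i(\beta_i^2+\beta_i'^2)\geq\frac{\lambda^2}{2}+\frac{|I(b)|}{2}\geq\frac{\lambda^2}{2}+2 .
\]
Hence $d(b)+d(b')=\frac{n+3}{2}-\sum(\beta_i^2+\beta_i'^2)\leq\frac{d(a)-1}{2}<d(a)$.
\end{proof}

We write $S_i$ for the unique stable object of class $s_i$.

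\subsection{Dimension six}

\begin{proof}[Proof of Theorem \ref{thm:OG6}(ii)]
Take the models of Lemma \ref{lem:models}. By Proposition \ref{prop:sixfolds} and Theorem \ref{thm:reconstruction}, there are $16$ divisors $E_i$, all of square $-2$, and $N$ is a Kummer lattice of type II. By Lemmas \ref{lem:moduli} and \ref{lem:simple}, $\bar Y\cong M(v)$. It remains to find the singularities of $\bar X$. We use the coordinates $\tau,\beta_i$ of the last proof.

The lattice $\mathcal H=T^\perp$ has discriminant $2^6$, while $\ZZ v\oplus N$ has discriminant $2^8$. So classes $b$ with $\tau=\frac12$ exist, and they form a coset of $N$. They give $32$ sets $I(b)$, and this collection is stable under taking complements. As $b^2=1-2\sum\beta_i^2$ is even, we have $|I(b)|\equiv2\pmod4$. By \eqref{eq:parity}, sixteen of these sets have $6$ elements and the others have $10$.

For each of the sixteen sets $I$ with $6$ elements, the class $u_I=\frac12(v-\sum_{i\in I}s_i)$ lies in $\mathcal H$ and has square $-2$. It is simple, since subtracting classes $s_i$ lowers its square. Let $U_I$ be the stable object of class $u_I$. Conversely, a stable object with $\tau=\frac12$ has $b^2\geq-2$ and $(b,s_i)\geq0$ for all $i$, so it is one of the $U_I$. The points of $\bar Y$ are therefore of two forms.

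\emph{(a) Points $V\oplus\bigoplus S_i^{\oplus\beta_i}$ with $V$ stable.} Here $\sum\beta_i^2\leq3$. So there are $m\leq3$ summands $S_i$, each of multiplicity one, and the local model is $(\CC^2/{\pm1})^m\times\CC^{6-2m}$. The $m$ branches of its singular locus belong to distinct components of the singular locus of $\bar Y$, since their general points have different summands $S_i$. Any three distinct $g_i$ are independent. Hence the local fundamental group $(\ZZ/2\ZZ)^m$ of the smooth locus injects into $G$, and $\bar X$ is smooth above these points.

\emph{(b) The sixteen points $U_I^{\oplus2}\oplus\bigoplus_{i\in I}S_i$.} The Ext-quiver is a star with six legs, with dimension $2$ at the centre and $1$ on the legs. Reducing first by the torus of a leg replaces that leg by $\CC^2/{\pm1}$. So the local model is $\bar O/\{\pm1\}^6$, where $\bar O$ is the Hamiltonian reduction of $\CC^2\otimes\CC^6$ by $\mathrm{SL}_2$. This reduction is the closure of the minimal nilpotent orbit of $\mathfrak{so}_6\cong\mathfrak{sl}_4$, and this orbit is simply connected.

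The local fundamental group is thus $(\ZZ/2\ZZ)^5$, generated by six meridians whose product is $1$. As in (a), they map to six distinct $g_i$. Every non-trivial element is a product of at most three distinct meridians, so this group maps isomorphically onto $G$. Hence $\bar X$ has exactly one point above each of these sixteen points, with germ $\bar O$.

The projective crepant resolutions of this germ are the two Springer resolutions by $T^*\PP^3$. So $p'$ contracts exactly $16$ disjoint copies of $\PP^3$.
\end{proof}

\subsection{Higher dimension}

\begin{lemma}\label{lem:noUhlenbeck}
If $n\geq4$, no $E_i$ is an Uhlenbeck divisor.
\end{lemma}

\begin{proof}
Suppose that $E=\pm(v-(n-1)w)$ is one of the $E_i$. The others have square $-2$ by Lemma \ref{lem:kinds}. The rational vector $w'=\frac12v-\frac{n-1}{4}w$ is isotropic, and $(w,w')=1$. Write $b\in\mathcal H$ as $b=\nu w'+\mu w+\beta$, with $\beta\in\bigoplus\QQ s_i$. Then
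\[
\nu=(b,w)\in\ZZ,\qquad d(b)=1+\nu\mu+\tfrac12\beta^2,\qquad(b,v)=2\mu+\tfrac{n-1}{2}\nu .
\]
A positive class $b$ has the following properties.
\begin{itemize}
\item We have $\nu\geq0$. Otherwise $(b,v)\geq1$ gives $\mu\geq\frac54$, and then $d(b)<0$.
\item If $\nu=0$, then $\mu\geq0$. Either $d(b)=0$, or $d(b)=1$ and $b$ is a positive integral multiple of $w$. In both cases $d(b)\leq\mu$.
\item If $\nu=1$, then $I(b)\neq\emptyset$. Otherwise $b-\beta$ and $w$ would span a unimodular sublattice containing $E$, on which $E$ takes only even values; but $E$ is primitive. By \eqref{eq:parity}, at least three of the $(b,s_i)$ are odd. So $\beta^2\leq-\frac32$ and $d(b)\leq\mu+\frac14$.
\end{itemize}
The first two properties show that $w$ is simple. The third shows that $v-w$ is primitive.

Let $a=v-jw$ with $j\in\{0,1,2\}$, so that $\nu=2$ and $d(a)=n-2j$. Consider a decomposition of $a$ into positive classes. If it has two terms with $\nu=1$, the values of $d$ add up to at most $d(a)/2$. If it has one term with $\nu=2$, let $\mu w+\beta\neq0$ be the sum of the other terms. The values of $d$ then add up to at most $d(a)-\mu+\frac12\beta^2<d(a)$. So $a$ is simple whenever $d(a)>0$.

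By Lemma \ref{lem:moduli}, we have $\bar Y\cong M(v)$, and $M(v-w)$ and $M(w)$ are normal and irreducible, of dimensions $2n-4$ and $2$. Also $\dim M(v-2w)\geq2n-8$; for $n=4$ this just says that it is non-empty.

The direct sum map $M(v-w)\times M(w)\to M(v)$ is finite and birational onto its image. As $(v-w,w)=2$, the space $M(v)$ has a transversal $A_1$-singularity along this image. So the map is the normalization of some $\Sigma_i$. Take $V\in M(v-2w)$ and non-isomorphic stable objects $W_1,W_2$ of class $w$. The point $V\oplus W_1\oplus W_2$ has at least two preimages. Thus $\Sigma_i$ has at least two branches along a set of dimension at least $2n-4$. The same then holds for the fixed locus of $g_i$, which contradicts Lemma \ref{lem:branches}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
By Proposition \ref{prop:sixfolds}, it remains to exclude $n\geq4$. In that case all the $E_i$ have square $-2$, by Lemmas \ref{lem:kinds} and \ref{lem:noUhlenbeck}. By Lemmas \ref{lem:moduli} and \ref{lem:simple}, $\bar Y\cong M(v)$ contains a point $V\oplus S_1^{\oplus2}$ with $V$ stable. Since $(v-2s_1,s_1)=4$, the local model at this point is
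\[
\CC^{2n-8}\times\{B\in\mathfrak{sl}_4\mid B^2=0\}.
\]
The second factor is singular in codimension $2$, and its smooth locus has fundamental group $\ZZ/2\ZZ$. The corresponding double cover is the closure of the minimal nilpotent orbit $O$ of $\mathfrak{so}_7$ \cite{BK}. As $\bar X$ is smooth in codimension $2$, it is locally isomorphic to $\CC^{2n-8}\times\bar O$ at a point $z$ above our point.

The orbit $O$ is the $\CC^*$-bundle of a non-trivial line bundle on a flag variety with $b_2=1$, so $H^2(O,\QQ)=0$. Let $U$ be a small conical neighbourhood of $z$. As $p'$ is small, $H^2(p'^{-1}(U),\QQ)$ injects into $H^2(U_{\mathrm{reg}},\QQ)=0$. An ample class of $X$ thus vanishes on $p'^{-1}(U)$, so $p'$ contracts no curve over $U$. Then $p'$ is an isomorphism over $U$, which is absurd because $\bar O$ is singular.
\end{proof}

\end{document}
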